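\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\renewcommand{\vec}{\bm}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Spin relaxation below the cubic Dresselhaus limit in asymmetric
zinc-blende quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When bulk and structure inversion asymmetry are balanced, one spin
component and a spin helix relax slowly. In the motional-narrowing
theory their decay lengths are limited by the cubic Dresselhaus term
and do not depend on the mobility. We calculate both relaxation rates
for arbitrary mobility, for isotropic as well as forward-peaked elastic
scattering, and show how this limit can be exceeded. In (001) wells the
minimum of the in-plane rate moves to the point where the spin
splitting has a node on the Fermi circle. There it lies below the cubic
limit by a factor that grows quadratically with the mobility. In (112)
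wells the helix is protected too, at a Rashba coefficient and a density
that we give in closed form. A bound valid to all orders in the
spin-orbit field shows that, in the clean limit, its squared decay
length exceeds the previous optimum over growth directions more than
200-fold.
\end{abstract}

\maketitle

\section{Introduction}

Spintronic devices need electrons that keep their spin while they move.
In n-doped zinc-blende quantum wells (QW's) the main obstacle is the
D'yakonov-Perel' (DP) mechanism.\cite{dp} It is driven by the spin
splitting due to bulk inversion asymmetry (BIA)\cite{dresselhaus} and
structure inversion asymmetry (SIA).\cite{rashba} Averkiev and
Golub\cite{averkiev} showed that the two contributions interfere in
(001) QW's, so that one in-plane spin component can be very long-lived.
Kainz, R\"ossler, and Winkler\cite{kainz} evaluated its rate
$\tau_-^{-1}$ with self-consistent multiband parameters and found a dip
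as a function of the carrier density. The same balance of BIA and SIA
produces the persistent spin
helix.\cite{schliemann03,bernevig,koralek,walser} The depth of the dip
and the lifetime of the helix are both limited by the third angular
harmonic of the cubic BIA term.\cite{luffe,schliemann17} Kammermeier
et al.\cite{kammermeier} proved that the balance is possible exactly
when two Miller indices of the growth direction agree in modulus. They
also showed that among these directions only [110] and [111] keep a
conserved homogeneous spin when the third harmonic is included. The
helix always decays. Iizasa et al.\cite{iizasa} minimized its rate over
the growth direction and identified the longest achievable lifetime
near [225], 30\% above the value for [001].

These optima rest on motional narrowing, i.e., on scattering that is
fast compared with the spin precession. The opposite regime is
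accessible in high-mobility samples,\cite{brand} where the spin
lifetime is generically of the order of the scattering
time.\cite{gridnev} Theories that cover both regimes, including the
cubic term in (001) QW's, have been given by Liu and Sinova\cite{liu}
and by Kakoi.\cite{kakoi} Closest to our mechanism is the work of
Poshakinskiy and Tarasenko,\cite{poshakinskiy} who showed that the
strong collinear BIA field of a clean (110) QW suppresses the
relaxation caused by a weak SIA field. To our knowledge, the optimal
Rashba coefficient, density and growth direction in the presence of the
cubic term have not been determined beyond motional narrowing.

In this paper we determine them analytically. We first obtain the
position and depth of the dip, and the helix rate, for all $[hhl]$
directions and any mobility, to second order in the terms that break
the balance. We then prove nonperturbative bounds for (001) and (112)
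QW's and compare them with the limits of
Refs.~\onlinecite{kainz} and \onlinecite{iizasa}. We use the same form
of the spin-orbit field as these authors.

\section{DP mechanism at arbitrary mobility}

We consider degenerate electrons of density $n=k_F^2/2\pi$ in the
lowest, parabolic subband of a QW grown along
$\hat{\vec z}=(\eta,\eta,c)$, where $c=\sqrt{1-2\eta^2}$. The in-plane
axes are $\hat{\vec x}=(c,c,-2\eta)/\sqrt2$ and
$\hat{\vec y}=(-1,1,0)/\sqrt2$. All vector components below refer to
these axes, and $\phi$ is the angle between $\vec k$ and
$\hat{\vec x}$. The spin-orbit coupling is
$H_\mathrm{so}=\frac{\hbar}{2}\vec\sigma\cdot\vec\Omega$. In terms of
the Rashba coefficient $\alpha$ and the bulk Dresselhaus coefficient
$\gamma$ we define
\begin{equation}
\beta_1=\gamma\Bigl(\langle k_z^2\rangle-\frac{k_F^2}{4}\Bigr),\quad
\beta_3=\frac{\gamma k_F^2}{4},\quad
\omega_j=\frac{2k_F\beta_j}{\hbar},\quad
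\rho=\frac{\beta_3}{\beta_1},\quad
a=\frac{2k_F}{\hbar}\bigl[(1-9\eta^2)c\,\beta_1-\alpha\bigr].
\end{equation}
The field on the Fermi circle\cite{kammermeier} [Eqs.~(2) and (3) of
Ref.~\onlinecite{iizasa}] can then be written as
\begin{equation}
\vec\Omega(\phi)=(\omega_1\vec d-a\hat{\vec x})\sin\phi
+a\hat{\vec y}\cos\phi
+\omega_3\,(\vec p\sin3\phi-b\hat{\vec y}\cos3\phi),
\label{field}
\end{equation}
with
\begin{equation}
b=(1-3\eta^2)c,\qquad
\vec d=(1-3\eta^2)\bigl(2c,\,0,\,-\sqrt2\,\eta\bigr),\qquad
\vec p=\bigl(b,\,0,\,3\sqrt2\,\eta(1-\eta^2)\bigr).
\end{equation}
We put $\omega_1\vec d-a\hat{\vec x}=\Omega_0\vec u$ with a unit vector
$\vec u$, and we exclude the [111] direction, where $\vec d=0$. The
vectors $\vec e_1=\hat{\vec y}\times\vec u$, $\vec e_2=\hat{\vec y}$
and $\vec u$ form a right-handed frame. The circular polarizations
$\vec e_\pm=(\vec e_1\mp i\vec e_2)/\sqrt2$ obey
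$\vec u\times\vec e_\pm=\pm i\vec e_\pm$. We write
$p_u=\vec p\cdot\vec u$, $p_1=\vec p\cdot\vec e_1$ and
$p_\perp^2=p_1^2+b^2$. At the balance point $a=0$,
\begin{equation}
p_u^2=\frac{2(1-8\eta^2+9\eta^4)^2}{2-3\eta^2},\qquad
p_u^2+p_\perp^2=2+2\eta^2+6\eta^4-18\eta^6 .
\label{pu}
\end{equation}

For $a=\omega_3=0$ the homogeneous spin along $\vec u$ is conserved. So
is the helix $\vec e_+e^{iqy}$ with $qv_F=\Omega_0$, where $v_F$ is the
Fermi velocity. We denote the two lifetimes by $\tau_u$ and $\tau_h$,
and the relaxation time of the $m$th angular harmonic of the
distribution by $\tau_m$. Under motional narrowing, a (001) QW
($\eta=0$) has
\begin{equation}
\frac1{\tau_u}=\frac{\tau_1a^2+\tau_3\omega_3^2}{2}
\;\ge\;\frac{\tau_3\omega_3^2}{2}.
\label{old_u}
\end{equation}
For $\tau_1=\tau_3$ this is the rate $\tau_-^{-1}$ of
Ref.~\onlinecite{kainz}. (The sign of $\alpha$ decides which of the two
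in-plane $\langle110\rangle$ axes is the slow one.) For the helix at
$a=0$, Eq.~(12) of Ref.~\onlinecite{iizasa} reads
\begin{equation}
\frac1{\tau_h}=\frac{\tau_3\omega_3^2}{4}\,(p_\perp^2+2p_u^2)
\;\ge\;0.58\,\tau_3\omega_3^2 .
\label{old_h}
\end{equation}
The minimum lies at $\eta\approx0.34$, close to [225]. For [001] the
prefactor is $3/4$.

These lifetimes can be made long by adding disorder, but only at the
expense of the diffusion constant $D=v_F^2\tau_1/2$. Samples of
different mobility should therefore be compared through the decay
length $L=\sqrt{D\tau_s}$ of a mode with lifetime $\tau_s$. For a given
ratio $\tau_1/\tau_3$, Eqs.~(\ref{old_u}) and (\ref{old_h}) limit $L$
to a value of order $v_F/\omega_3$, whatever the mobility. This is the
limit we set out to exceed.

We start from the kinetic equation for a spin distribution
$\vec s(\phi,t)e^{iqy}$,
\begin{equation}
\frac{\partial\vec s}{\partial t}=-(C+A)\vec s,\qquad
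A\vec s=iqv_F\sin\phi\;\vec s-\vec\Omega\times\vec s,\qquad
C\vec s=\int d\phi'\,P(\phi-\phi')\,[\vec s(\phi)-\vec s(\phi')].
\label{kinetic}
\end{equation}
It requires the spin splitting and the level broadening to be small
compared with the Fermi energy $E_F$, but does not restrict their
ratio. The scattering probability $P\ge0$ is even, and
$1/\tau_m=\int d\theta\,P(\theta)(1-\cos m\theta)$. We assume
$\infty>\tau_1\ge\tau_2\ge\dots$, which includes isotropic scattering,
$\tau_m=\tau$, and the small-angle limit, $\tau_m=\tau_1/m^2$. Let
$(\vec f,\vec g)=\langle\vec f^*\cdot\vec g\rangle$, with the brackets
denoting the average over $\phi$. Then $A$ is anti-Hermitian, $C$ is
Hermitian, and
\begin{equation}
(\vec g,C\vec g)=\frac12\Bigl\langle\int d\phi'\,P(\phi-\phi')\,
|\vec g(\phi)-\vec g(\phi')|^2\Bigr\rangle .
\label{dirichlet}
\end{equation}

For an isotropic initial state $\vec s=\vec e$ with $|\vec e|=1$, the
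surviving polarization is $S(t)=(\vec e,\vec s(t))$. We define the
lifetime by
\begin{equation}
\tau_s=\lim_{\lambda\to0^+}\tilde S(\lambda),\qquad
\tilde S(\lambda)=\int_0^\infty dt\,e^{-\lambda t}S(t).
\end{equation}
This is the steady-state spin per unit pumping rate, and it is the
usual lifetime when the decay is exponential. It is given exactly by
\begin{equation}
\frac1{\tau_s}=\inf_{\vec g}F[\vec g],\qquad
F[\vec g]=(\vec g,C\vec g)+(A\vec g,C^{-1}A\vec g),
\label{variational}
\end{equation}
where $\vec g$ runs over functions that are even in $\vec k$ and
satisfy $(\vec e,\vec g)=1$. Principles of this type are known from
neutron transport and from the theory of Markov
processes.\cite{vladimirov,komorowski}

To prove Eq.~(\ref{variational}) we note that $C$ preserves the parity
in $\vec k$, whereas $A$ reverses it. The even and odd parts of the
Laplace transform of $\vec s$ thus obey
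$(\lambda+C)\vec s_e+A\vec s_o=\vec e$ and
$(\lambda+C)\vec s_o+A\vec s_e=0$. Eliminating $\vec s_o$ gives
$\tilde S=(\vec e,M^{-1}\vec e)$ with the positive operator
$M=\lambda+C+A^\dagger(\lambda+C)^{-1}A$. By the Cauchy-Schwarz
inequality, $1/\tilde S$ is the minimum of $(\vec g,M\vec g)$ under the
constraint $(\vec e,\vec g)=1$. On odd functions
$C^{-1}/(1+\lambda\tau_1)\le(\lambda+C)^{-1}\le C^{-1}$, so that
\begin{equation}
\frac{1}{\tilde S(\lambda)}\le
\inf_{\vec g}\bigl\{\lambda(\vec g,\vec g)+F[\vec g]\bigr\}\le
\frac{1+\lambda\tau_1}{\tilde S(\lambda)} .
\label{laplace}
\end{equation}
The limit $\lambda\to0$ yields Eq.~(\ref{variational}). The constant
trial function $\vec g=\vec e$ reproduces Eqs.~(\ref{old_u}) and
(\ref{old_h}). The motional-narrowing expressions are therefore upper
bounds on the true rates.

\section{Calculated relaxation rates}

We first give the rates to second order in $a$ and $\omega_3$ at fixed,
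arbitrary values of $\Omega_0\tau_m$. With $\Lambda=\Omega_0^2/4$ we
define the continued fractions $G_m$, a time $\tau_*$ and a number
$0<\kappa<1$ by
\begin{equation}
\frac1{G_m}=\frac1{\tau_m}+\Lambda G_{m+1},\qquad
\frac1{\tau_*}=\frac1{\tau_3}+\Lambda(\tau_2+G_4),\qquad
\kappa=\Lambda\tau_2\tau_* .
\label{fraction}
\end{equation}
The result, derived at the end of this section, is
\begin{subequations}
\label{rates}
\begin{eqnarray}
\frac1{\tau_u}&=&\frac{G_1}{2}\,(a-\kappa b\omega_3)^2
+\frac{\tau_*}{2}\,p_\perp^2\omega_3^2,\label{rate_u}\\
\frac1{\tau_h}&=&\frac1{2\tau_u}+\frac{\tau_3}{2}\,p_u^2\omega_3^2 .
\label{rate_h}
\end{eqnarray}
\end{subequations}
For isotropic scattering all $G_m$ are equal, and with
$r=\sqrt{1+\Omega_0^2\tau^2}$ we have
\begin{equation}
G_m=\frac{2\tau}{1+r},\qquad \tau_*=\frac{4\tau}{(1+r)^2},\qquad
\kappa=\frac{r-1}{r+1}.
\end{equation}
For $\Omega_0\tau_m\to0$ we recover Eqs.~(\ref{old_u}) and
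(\ref{old_h}).

In a (001) QW we have $b=p_\perp^2=p_u^2=1$. The position and the depth
of the minimum with respect to $\alpha$ are then
\begin{equation}
\alpha=\gamma\Bigl[\langle k_z^2\rangle-(1+\kappa)\frac{k_F^2}{4}\Bigr],
\qquad
\frac1{\tau_u}=\frac{\tau_*\omega_3^2}{2}\le
\frac{\tau_3\omega_3^2/2}{1+\Omega_0^2\tau_2\tau_3/4}.
\label{dip}
\end{equation}
In contrast to Eq.~(\ref{old_u}), the dip cannot be rescaled from one
scattering time to another. It moves with the mobility, and it falls
below the cubic limit by a factor that grows as
$\Omega_0^2\tau_2\tau_3$. The shift is needed for the full gain. At the
conventional balance $a=0$ the isotropic rate is
$\omega_3^2\tau(r^2+3)/(1+r)^3$, which only levels off at
$\omega_3^2/\Omega_0$.

The last term of Eq.~(\ref{rate_h}) is not reduced at high mobility.
For [001] it amounts to two thirds of the motional-narrowing rate, so
the helix gains little there. By Eq.~(\ref{pu}) this term vanishes for
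exactly one $\eta^2\le1/2$,
\begin{equation}
\eta_*^2=\frac{4-\sqrt7}{9}\approx0.150 .
\end{equation}
Here the third harmonic is perpendicular to $\vec u$. Iizasa et
al.\cite{iizasa} already recognized that this configuration is
favorable. Under motional narrowing, however, a perpendicular field is
still half as effective as a parallel one. Equation~(\ref{rates})
replaces the factor $1/2$ by $\tau_*/2\tau_3$, which tends to zero with
increasing mobility.

To derive Eq.~(\ref{rates}) we write
$\vec\Omega=\Omega_0\vec u\sin\phi+\vec w$. The perturbation has the
components
\begin{equation}
w_1=p_1\omega_3\sin3\phi,\qquad w_2=a\cos\phi-b\omega_3\cos3\phi,\qquad
w_u=p_u\omega_3\sin3\phi .
\end{equation}
For $\vec w=0$ the form $F$ vanishes only on the conserved mode and has
a gap on its complement. The minimizer thus differs from the conserved
mode by a term of first order in $\vec w$, and it suffices to evaluate
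$A\vec g$ to first order.

For $q=0$ we put $\vec g=\vec u+\chi_1\vec e_1+\chi_2\vec e_2$ and
$h_j=w_j-\Omega_0\chi_j\sin\phi$. This gives
$A\vec g=\vec u\times(h_1\vec e_1+h_2\vec e_2)$. For $qv_F=\Omega_0$ we
put $\vec g=\vec e_+-(\chi_1-i\chi_2)\vec u/\sqrt2$ with real $\chi_j$,
which gives $A\vec g=-iw_u\vec e_++i(h_1-ih_2)\vec u/\sqrt2$. In both
cases corrections to the other components of $\vec g$ add only
nonnegative terms that do not couple to $\vec w$. Hence
\begin{equation}
\frac1{\tau_u}=\Phi_1+\Phi_2,\qquad
\frac1{\tau_h}=\frac{\Phi_1+\Phi_2}{2}+(w_u,C^{-1}w_u),\qquad
\Phi_j=\min_{\chi_j}\bigl[(\chi_j,C\chi_j)+(h_j,C^{-1}h_j)\bigr].
\end{equation}
This establishes Eq.~(\ref{rate_h}). A small offset $\delta\vec q$ of
the wave vector adds $i(\delta\vec q\cdot\vec v_F)\vec e$ to $A\vec g$,
and thus $D\,\delta q^2$ to either rate. To this order
$L=\sqrt{D\tau_s}$ therefore remains the decay length at any mobility.

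Only sine terms of $\chi_2$ couple to $w_2$. With
$\Omega_0\chi_2=2\sum_{m=2,4,\dots}x_m\sin m\phi$, the quantity
$2\Phi_2$ is the minimum of
\begin{equation}
\tau_1(a-x_2)^2+\tau_3(b\omega_3-x_2+x_4)^2
+\sum_{m=4,6,\dots}\tau_{m+1}(x_m-x_{m+2})^2
+\sum_{m=2,4,\dots}\frac{x_m^2}{\Lambda\tau_m}.
\label{chain}
\end{equation}
We truncate the series and eliminate the $x_m$ from above by means of
\begin{equation}
\min_x\bigl[X(y-x)^2+Yx^2\bigr]=\frac{y^2}{1/X+1/Y}.
\end{equation}
By induction, the terms that contain only $x_m,x_{m+2},\dots$ reduce to
$x_m^2/(\Lambda G_m)$ for $m\ge4$. The truncation can be removed,
because the positive continued fraction (\ref{fraction}) converges when
$\sum_m1/\tau_m$ diverges. After eliminating $x_4$ we are left with
\begin{equation}
\tau_1(a-x_2)^2+\frac{x_2^2}{\Lambda\tau_2}+G_3(b\omega_3-x_2)^2
=\tau_1(a-x_2)^2+\frac{(x_2-\kappa b\omega_3)^2}{\Lambda G_2}
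+\tau_*b^2\omega_3^2 ,
\end{equation}
whose minimum is
$2\Phi_2=G_1(a-\kappa b\omega_3)^2+\tau_*b^2\omega_3^2$.

For $\chi_1$ we use the corresponding cosine series. Its constant term
does not contribute to $(\chi_1,C\chi_1)$ and can be chosen to cancel
the first harmonic of $h_1$. What remains is Eq.~(\ref{chain}) without
its first term and with $p_1$ in place of $b$. Thus
$2\Phi_1=\tau_*p_1^2\omega_3^2$, which completes Eq.~(\ref{rate_u}).

\section{Nonperturbative bounds}

An expansion at fixed $\Omega_0\tau_m$ does not control the clean limit
at fixed density. In this section we make no expansion. We choose the
point to which the dip moves for $\kappa\to1$,
\begin{equation}
a=b\omega_3,\qquad\text{i.e.,}\qquad
\alpha=c\,\bigl[(1-9\eta^2)\beta_1-(1-3\eta^2)\beta_3\bigr].
\label{node}
\end{equation}
The spin splitting then has nodes at $\phi=0$ and $\pi$. Because
$\sin3\phi=\sin\phi\,(1+2\cos2\phi)$ and
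$\cos\phi-\cos3\phi=2\sin\phi\sin2\phi$, the field (\ref{field})
factorizes:
\begin{equation}
\vec\Omega=\vec W(\phi)\sin\phi,\qquad
\vec W=\vec W_0+2\omega_3(\vec p\cos2\phi+b\hat{\vec y}\sin2\phi),\qquad
\vec W_0=\omega_1\vec d+\omega_3p_z\hat{\vec z}.
\label{factor}
\end{equation}
From now on the frame $\vec e_1,\vec e_2,\vec u$ is built on
$\vec u=\vec W_0/W_0$.

For a (001) QW the node occurs at
$\alpha=\gamma(\langle k_z^2\rangle-k_F^2/2)$. There we find, for
$0<\rho<1$ and any mobility,
\begin{equation}
\tau_u\ \ge\ \frac{2\tau_2}{\rho^2}\,(1-\rho^2)^{3/2}.
\label{bound001}
\end{equation}
This exceeds the largest lifetime allowed by Eq.~(\ref{old_u}) by the
factor $\omega_1^2\tau_2\tau_3(1-\rho^2)^{3/2}$, which grows without
limit with the mobility.

To protect the helix we require in addition $\vec W_0\cdot\vec p=0$.
Since $\vec d\cdot\vec p=2(1-3\eta^2)(1-8\eta^2+9\eta^4)$, this means
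\begin{equation}
(1-3\eta^2)(1-8\eta^2+9\eta^4)+9\rho\,\eta^2(1-\eta^2)^2=0 .
\label{ortho}
\end{equation}
Then $\vec W=W_0(\vec u+\vec\xi)$, where
\begin{equation}
\vec\xi=\epsilon_1\vec e_1\cos2\phi+\epsilon_2\vec e_2\sin2\phi,\qquad
\epsilon_1^2=\frac{4\omega_3^2|\vec p|^2}{W_0^2}\ \ge\
\epsilon_2^2=\frac{4\omega_3^2b^2}{W_0^2}.
\end{equation}
We put $\epsilon^2=(\epsilon_1^2+\epsilon_2^2)/2$ and
$\Delta=\epsilon_1^2-\epsilon_2^2$. The homogeneous mode and the helix
with $qv_F=W_0\sqrt{1+\epsilon^2}$ then obey
\begin{equation}
\frac1{\tau_u}\le\frac{\epsilon^2}{\tau_2},\qquad
\frac1{\tau_h}\le\frac{(2+\epsilon_1^2)\,\epsilon^2}{4\tau_2}
+\Bigl(\frac{W_0\Delta}{8}\Bigr)^2
\bigl[\tau_3+\epsilon_1^2(\tau_1-\tau_3)\bigr].
\label{bound}
\end{equation}

Equation~(\ref{ortho}) contains the density through $\rho$, so it can
be met on a low-index plane. For (112), where $\eta^2=1/6$, it reads
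$-1/24+25\rho/24=0$. Conditions (\ref{node}) and (\ref{ortho}) become
\begin{equation}
\alpha=-\frac{\gamma\langle k_z^2\rangle}{\sqrt6},\qquad
n=\frac{\langle k_z^2\rangle}{13\pi}.
\label{point112}
\end{equation}
The first condition does not contain $k_F$, because $\hat{\vec x}$ is
now the $[11\overline1]$ axis, on which the bulk splitting vanishes. At
this working point $\vec u=(5,0,-\sqrt2)/\sqrt{27}$ for $\gamma>0$, and
$W_0^2=450\,\omega_3^2$, $|\vec p|^2=9/4$, $b^2=1/6$. It follows that
$\epsilon_1^2=1/50$, $\epsilon_2^2=1/675$, $\epsilon^2=29/2700$ and
$\Delta=1/54$. Equation~(\ref{bound}) gives
\begin{equation}
\tau_u\ge93\,\tau_2,\qquad
\frac1{\tau_h}\le\frac1{184\,\tau_2}
+\Bigl(\frac{W_0}{432}\Bigr)^2
\Bigl[\tau_3+\frac{\tau_1-\tau_3}{50}\Bigr].
\label{bound112}
\end{equation}

We compare this with the optimum of Ref.~\onlinecite{iizasa} through
$R=0.58\,\tau_3\omega_3^2\tau_h$. This is the factor by which $L^2$
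exceeds the largest value allowed by Eq.~(\ref{old_h}) for the same
material, density and ratio $\tau_1/\tau_3$. Table~\ref{gain} lists the
values guaranteed by Eq.~(\ref{bound112}). Other orientations allow a
still larger gain. For $\rho\to0$, Eq.~(\ref{ortho}) has a solution
$\eta\to\eta_*$. Along it, at fixed $\omega_3$ and $\tau_m$, both
$\epsilon_j$ and $W_0\Delta$ are of order $\rho$. Hence $R$ grows at
least as $\rho^{-2}$.

\begin{table}
\caption{\label{gain} Lower bounds on the gain $R$ for the helix in a
(112) QW at the working point (\ref{point112}), evaluated from
Eq.~(\ref{bound112}) and rounded down.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$W_0\tau_1$ & 10 & 30 & 100 & $\to\infty$\\ \hline
isotropic scattering, $\tau_m=\tau_1$ & 21 & 113 & 218 & 240\\
small-angle scattering, $\tau_m=\tau_1/m^2$ & 0.6 & 5.7 & 49 & 207
\end{tabular}
\end{ruledtabular}
\end{table}

The origin of these results can be read off Eq.~(\ref{factor}). Without
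the node, the precession axis swings through a large angle near
$\phi=0$ and $\pi$, where the collinear field vanishes. With the node,
it stays close to $\vec u$ on the whole Fermi circle. A spin along the
local axis does not precess, and a collision misaligns it only by a
small angle. This gives a rate proportional to the collision rate, as
in the Elliott-Yafet mechanism.\cite{szolnoki} The helix needs, in
addition, a precession frequency proportional to the velocity along
$y$, i.e., a constant $|\vec W|$. Condition (\ref{ortho}) removes the
variation of $|\vec W|$ that is linear in $\omega_3$. The proofs follow
by inserting these locally adapted states into
Eq.~(\ref{variational}).

For (001) we have $\vec W=2\omega_1(1+\rho\cos2\phi,\rho\sin2\phi,0)$,
and we take $\vec g=\vec W/W_x$. This function is even in $\vec k$ and
satisfies $(\hat{\vec x},\vec g)=1$ and $A\vec g=0$. Writing
$\rho=2\mu/(1+\mu^2)$ with $0<\mu<1$, we get
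\begin{equation}
g_y=\frac{\rho\sin2\phi}{1+\rho\cos2\phi}
=-2\sum_{j\ge1}(-\mu)^j\sin2j\phi .
\end{equation}
The inequality $1-\cos j\theta\le j^2(1-\cos\theta)$ implies
$1/\tau_{2j}\le j^2/\tau_2$. Therefore
\begin{equation}
F=2\sum_{j\ge1}\frac{\mu^{2j}}{\tau_{2j}}
\le\frac{2}{\tau_2}\,\frac{\mu^2(1+\mu^2)}{(1-\mu^2)^3}
=\frac{\rho^2}{2\tau_2(1-\rho^2)^{3/2}},
\end{equation}
which proves Eq.~(\ref{bound001}).

Isotropic scattering provides an independent check. The steady state
under pumping along $\hat{\vec x}$ is
$\vec s=(1-\tau\vec\Omega\times)^{-1}(\langle\vec s\rangle+\tau\hat{\vec x})$.
Averaging over $\phi$ gives $\tau_u=\tau(1/J-1)$ with
$J=\langle\Omega_y^2\tau^2/(1+\Omega^2\tau^2)\rangle$. At the node,
$J\to\langle W_y^2/W^2\rangle=\rho^2/2$ for $\tau\to\infty$, so that
$\tau_u/\tau\to2/\rho^2-1$. In this limit Eq.~(\ref{bound001}) is sharp
up to a relative error of order $\rho^2$.

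The first inequality in Eq.~(\ref{bound}) follows from
$\vec g=\vec u+\vec\xi$, for which $A\vec g=0$ and
$F=(\vec\xi,C\vec\xi)=\epsilon^2/\tau_2$. For the helix we take
\begin{equation}
\vec g=\vec e_+-\sqrt2\,\zeta\,\vec u-\zeta^2\vec e_-,\qquad
\zeta=\frac{\xi_1-i\xi_2}{1+N},\qquad N=\sqrt{1+|\vec\xi|^2}.
\end{equation}
This is $1+|\zeta|^2$ times the image of $\vec e_+$ under the rotation
about $\vec u\times\vec\xi$ that turns $\vec u$ into the direction of
$\vec W$. It is even in $\vec k$ and satisfies
\begin{equation}
(\vec e_+,\vec g)=1,\qquad \vec W\times\vec g=iW_0N\vec g,\qquad
|\vec g|=1+|\zeta|^2=\frac{2N}{1+N}.
\end{equation}
The map $\vec\xi\mapsto\zeta$ scales lengths by $1/[N(1+N)]$ in the
radial and by $1/(1+N)$ in the tangential direction. Both factors are
at most $1/2$. For two angles $\phi$ and $\phi'$ we thus have
$|\zeta-\zeta'|\le|\vec\xi-\vec\xi'|/2$ and
$|\zeta+\zeta'|\le|\epsilon_1|$, so that
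\begin{equation}
|\vec g-\vec g'|^2=(2+|\zeta+\zeta'|^2)\,|\zeta-\zeta'|^2
\le\frac{2+\epsilon_1^2}{4}\,|\vec\xi-\vec\xi'|^2 .
\end{equation}
With Eq.~(\ref{dirichlet}) this gives
$(\vec g,C\vec g)\le(2+\epsilon_1^2)\epsilon^2/(4\tau_2)$, the first
term of the helix bound.

For the second term let $N_0=\sqrt{1+\epsilon^2}$. Then $qv_F=W_0N_0$
and $N^2-N_0^2=\frac12\Delta\cos4\phi$, and we obtain
\begin{equation}
A\vec g=iW_0(N_0-N)\sin\phi\;\vec g
=-\frac{iW_0\Delta}{4}\sin\phi\cos4\phi\;\vec f,\qquad
\vec f=\frac{2\vec g}{N+N_0}.
\end{equation}
Here $|\vec f|\le4N/(1+N)^2\le1$ and
$\langle\sin^2\phi\cos^24\phi\rangle=1/4$, whence
$(A\vec g,A\vec g)\le(W_0\Delta/8)^2$. The function
$\sin\phi\cos4\phi$ has no first harmonic, so the first harmonic of
$A\vec g$ stems from $\vec f-\vec e_+$ alone. Since
\begin{equation}
|\vec f-\vec e_+|^2\le2-\frac{4}{N+N_0}
\le2-\frac{2}{\sqrt{1+\epsilon_1^2}}\le\epsilon_1^2,
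\end{equation}
its squared norm is at most $\epsilon_1^2(W_0\Delta/8)^2$. All other
harmonics of $A\vec g$ have $|m|\ge3$ and hence $\tau_m\le\tau_3$. It
follows that
\begin{equation}
(A\vec g,C^{-1}A\vec g)\le\Bigl(\frac{W_0\Delta}{8}\Bigr)^2
\bigl[\tau_3+\epsilon_1^2(\tau_1-\tau_3)\bigr],
\end{equation}
which completes the proof of Eq.~(\ref{bound}).

The long lifetimes are not due to a weak tail of $S(t)$. By
Eq.~(\ref{laplace}), the time average $\lambda\tilde S(\lambda)$ is at
least $1/[(\vec g,\vec g)+F/\lambda]$, and both (112) trial functions
have $(\vec g,\vec g)<1.02$. Nearly the whole polarization therefore
survives for times short compared with $1/F$.

\section{Proposed measurements}

For orientation we take a GaAs QW with
$|\gamma|=11\,\mathrm{eV}$\AA$^3$ (Ref.~\onlinecite{walser_gamma}),
$\langle k_z^2\rangle=0.05\,\mathrm{nm}^{-2}$, an effective mass of
$0.067\,m_0$ and isotropic scattering. A time $\tau=25$~ps then
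corresponds to a mobility of $6.6\times10^5\,\mathrm{cm^2/Vs}$. Front
and back gates allow $\alpha$ and $n$ to be set independently.

In a (001) sample with $n=3\times10^{11}\,\mathrm{cm}^{-2}$ and
$\tau=25$~ps, Eq.~(\ref{old_u}) would allow at most $0.17$~ns.
Equation~(\ref{rate_u}) gives about $1.1$~ns at the conventional
balance, and Eq.~(\ref{bound001}) guarantees $4.5$~ns at the node. The
two points differ in $\alpha$ by $0.5\,\mathrm{meV}$\AA. The in-plane
lifetime can be measured by the Hanle effect or by the tipping-pulse
scheme proposed in Ref.~\onlinecite{kainz}. The signature of our result
is a dip that moves toward smaller $|\alpha|$ and becomes deeper as the
scattering time grows.

In a (112) sample, Eq.~(\ref{point112}) requires
$n=1.2\times10^{11}\,\mathrm{cm}^{-2}$ and
$|\alpha|=2.2\,\mathrm{meV}$\AA. Then $W_0=0.12\,\mathrm{ps}^{-1}$, and
the helix period is $8\,\mu$m. The axis $\vec u$ is tilted by only
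$16^\circ$ out of the plane, so optical orientation along $z$ mainly
excites the helix. It can be followed by transient spin
gratings\cite{koralek} or Kerr microscopy.\cite{walser} For
$\tau=25$~ps the bound gives $\tau_h\ge4.5$~ns and $R\ge2$. For
$\tau=84$~ps, which is demanding in such a narrow well, it gives
$\tau_h\ge14$~ns and $L\ge110\,\mu$m. The limit set by
Eq.~(\ref{old_h}) is $25\,\mu$m. Since
$W_0\propto\gamma\langle k_z^2\rangle^{3/2}$, materials with a larger
$\gamma$ reach the same gain at a shorter scattering time.

These numbers refer to the model of Eqs.~(\ref{field}) and
(\ref{kinetic}). Interface terms, band warping and higher powers of $k$
will shift the working points and change the constants. The node itself
still needs only one tuning parameter, because the mirror plane
$(\overline110)$ forces $\vec\Omega\parallel\hat{\vec y}$ for
$\vec k\parallel\hat{\vec x}$. Electron-electron
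collisions\cite{glazov} shorten the $\tau_m$. From the energy
dependence of $\beta_1$ and $\beta_3$ we also estimate, without proof,
an additional rate of order $\omega_3^2\tau_1(k_BT/E_F)^2$. The
experiments thus require $k_BT\ll E_F$. Spatial fluctuations of
$\alpha$ (Ref.~\onlinecite{sherman}) and relaxation mechanisms other
than DP are not included.

\section{Conclusion}

We have extended the DP rates of the long-lived spin modes in $[hhl]$
QW's to arbitrary mobility, and we have shown that the limit set by the
cubic BIA term holds only under motional narrowing. In (001) QW's the
dip of the in-plane rate moves from
$\alpha=\gamma(\langle k_z^2\rangle-k_F^2/4)$ toward
$\alpha=\gamma(\langle k_z^2\rangle-k_F^2/2)$. There the lifetime is at
least of order $\tau_2(\beta_1/\beta_3)^2$ and grows with the mobility.
In (112) QW's the Rashba coefficient and the density can be chosen so
that the helix is protected as well. In the clean limit its squared
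decay length exceeds the previous optimum by more than two orders of
magnitude. To locate these working points in a given heterostructure,
self-consistent multiband calculations like those of
Ref.~\onlinecite{kainz} should be carried out for (112) structures. A
treatment of inelastic scattering at finite temperature also remains to
be done.

\end{document}
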